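\documentclass[10pt,a4paper,oneside]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\xx}{\langle x\rangle}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dist}{\mathop{\mathrm{dist}}}
\renewcommand{\Re}{\mathop{\mathrm{Re}}}
\renewcommand{\Im}{\mathop{\mathrm{Im}}}
\renewcommand{\labelenumi}{\textit{(\roman{enumi})}}

\begin{document}

\title[Steplike potentials with critical decay]
{A criterion for dispersion in the 1D Schr\"odinger equation
with a steplike potential of critical decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We study the estimate
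  \[
    |P_{ac}u(t,x)|\le C|t|^{-1/2}\|u(0)\|_{L^{1}(\R)}
  \]
  for the equation $iu_{t}-u_{xx}+V_{0}u+Vu=0$, where $V_{0}$ is a
  step, possibly of height zero, and $V\in L^{1}(\R)$ is real.
  If $\sup_{r}r\int_{|x|>r}|V|<\infty$, which allows inverse square
  decay, we prove that the estimate holds if and only if the scattering
  states are uniformly bounded. We deduce that it holds whenever
  $(1+|x|)V\in L^{1}$, with no spectral assumption, and for every
  nonnegative $V$ in the above class. Both conditions on the size of
  $V$ are optimal.
\end{abstract}

\subjclass[2020]{35J10, 35Q41, 34L25}
\keywords{steplike potentials, Schr\"odinger equation,
dispersive estimate, scattering states}
\maketitle

\section{Introduction}\label{sec:intro}

Solutions of the free Schr\"odinger equation $iu_{t}-u_{xx}=0$ on the
line obey the \emph{dispersive estimate}
\begin{equation}\label{eq:free}
  |u(t,x)|\le(4\pi|t|)^{-1/2}\|u(0)\|_{L^{1}(\R)}.
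\end{equation}
Since Strichartz estimates and much of the nonlinear theory rest on
\eqref{eq:free}, one would like to know exactly which potentials can be
added to the equation without destroying it, once the bound states are
removed.

For a potential $V$ vanishing at infinity, the first results are due to
Weder \cite{We} and to Artbazar and Yajima \cite{AY}. Goldberg and
Schlag \cite{GS} obtained the estimate for $\xx^{2}V\in L^{1}$, and for
$\xx V\in L^{1}$ in the absence of a resonance at zero. Egorova,
Kopylova, Marchenko and Teschl \cite{EKMT} then showed that
$\xx V\in L^{1}$ is always enough. Their proof uses Wiener's lemma and
gives no bound for the constant in terms of a norm of $V$. The first
moment has been expected to be the natural threshold
(see \cite{GS}, \cite{DS}). The results beyond it that we know concern
potentials of a prescribed shape: inverse square potentials and their
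faster decaying perturbations \cite{SSS}, \cite{KT}, \cite{KTT}, and
smooth attractive potentials of Coulomb type \cite{HT}.

A \emph{steplike potential} has different limits at $+\infty$ and
$-\infty$; for the scattering theory see \cite{DaS}, \cite{CK}. After a
gauge transformation and a reflection, the equation reads
\begin{equation}\label{eq:main}
  iu_{t}+Hu=0,\qquad
  H=-\frac{d^{2}}{dx^{2}}+V_{0}+V,\qquad
  V_{0}=\delta^{2}\one_{(0,\infty)}.
\end{equation}
We always assume that $\delta\ge0$ and that $V\in L^{1}(\R)$ is real.
The classical case is $\delta=0$. Let $P_{ac}$ be the projection on the
absolutely continuous subspace of $H$, and let
\[
  \cD=\sup_{t\ne0}|t|^{1/2}\|e^{itH}P_{ac}\|_{L^{1}\to L^{\infty}}
\]
be the best constant in the dispersive estimate. D'Ancona and Selberg
\cite{DS} proved that $\cD<\infty$ if $\xx^{2}V\in L^{1}$. They
conjectured that $\xx V\in L^{1}$ suffices if a resonance at zero is
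excluded, and they left open the question of the optimal assumption.
We know of no later improvement for $\delta>0$.

Here we answer this question by means of a necessary and sufficient
condition. For $k>0$, $k\ne\delta$, let $\rho=(k^{2}-\delta^{2})^{1/2}$,
chosen positive or positive imaginary. The \emph{scattering state}
$\psi_{-}(k,x)$ is the solution of $H\psi=k^{2}\psi$ with
\[
  \psi_{-}=e^{ikx}+R_{-}e^{-ikx}+o(1)\quad(x\to-\infty),\qquad
  \psi_{-}=e^{i\rho x}(T_{-}+o(1))\quad(x\to+\infty).
\]
For $k>\delta$ there is a second one, $\psi_{+}(k,x)$, with
\[
  \psi_{+}=e^{-i\rho x}+R_{+}e^{i\rho x}+o(1)\quad(x\to+\infty),\qquad
  \psi_{+}=T_{+}e^{-ikx}+o(1)\quad(x\to-\infty).
\]
We set
\[
  \Theta=\sup_{\pm,\,k,\,x}|\psi_{\pm}(k,x)|,\qquad
  N=\sup_{r>0}\,r\int_{|x|>r}|V|\,dx,\qquad
  M=\int|x||V|\,dx .
\]
These quantities are scale invariant. We have $\Theta\ge1$ and
$N\le M$, and $N$ is finite also when $|V|\lesssim\xx^{-2}$. The letter
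$C$ denotes absolute constants; in particular they do not depend on
$\delta$. Our main result is the following.

\begin{theorem}\label{the:crit}
  For every real $V\in L^{1}(\R)$ we have
  $\Theta\le\sqrt{4\pi}\,\cD$. If $N<\infty$, then conversely
  \[
    \cD\le C\,(e^{N}\Theta)^{C}.
  \]
  Hence, when $N<\infty$, the dispersive estimate holds if and only if
  the scattering states are uniformly bounded.
\end{theorem}

Resonances and eigenvalues, even infinitely many, are allowed. The
criterion is easy to check in the following two cases. We write
$V^{-}=\max(-V,0)$.

\begin{theorem}\label{the:suff}
  The dispersive estimate holds for \eqref{eq:main} under either of the
  following assumptions.
  \begin{enumerate}
    \item $(1+|x|)V\in L^{1}(\R)$. In this case
    $\cD\le Ce^{CM}$ if $\delta=0$, and
    \[
      \cD\le C\Bigl(\frac{e^{M}}{1-\theta}\Bigr)^{C}
      \quad\text{if}\quad\delta>0\quad\text{and}\quad
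      \theta:=\int_{0}^{\infty}xV^{-}dx<1 .
    \]
    \item $V\ge0$ and $N<\infty$. In this case $\cD\le Ce^{CN}$.
  \end{enumerate}
\end{theorem}

Part (i) proves the conjecture of \cite{DS}, without the spectral
assumption. For $\delta=0$ the finiteness of $\cD$ in (i) is the theorem
of \cite{EKMT}. To our knowledge the uniform bound in (i), part (ii) and
Theorem \ref{the:crit} are new for $\delta=0$ as well. The next result
shows that neither size condition in Theorem \ref{the:suff} can be
weakened at all, on either half line, and that the hypothesis $N<\infty$
cannot be removed from Theorem \ref{the:crit}.

\begin{theorem}\label{the:opt}
  Let $\delta\ge0$ and $0\le U\in L^{1}(\R)$.
  \begin{enumerate}
    \item If $\int|x|U\,dx=\infty$, there is a potential $V$, bounded on
    $[-1,1]$ and with $|V|\le U$ elsewhere, for which $\cD=\infty$.
    \item If $\sup_{r}r\int_{|x|>r}U\,dx=\infty$, there is a potential
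    $0\le V\le U$ for which $\cD=\infty$.
    \item If $\delta>0$, then $\cD=\infty$ for every $V\in L^{1}$ such
    that $V\le0$ near $+\infty$ and $\int_{0}^{\infty}x|V|\,dx=\infty$.
    \item If $\delta=0$, there is a potential $V\in L^{1}$ with
    $\Theta<\infty$ and $\cD=\infty$.
  \end{enumerate}
\end{theorem}

\begin{remark}\label{rem:weights}
  Let $w\ge1$ be a locally bounded weight. Then the dispersive estimate
  holds for all $V$ with $wV\in L^{1}$ \emph{if and only if}
  $|x|/w\in L^{\infty}$. Indeed, if $|x|/w\notin L^{\infty}$ there is
  $U\ge0$ with $wU\in L^{1}$ and $\int|x|U=\infty$, and Theorem
  \ref{the:opt}\,(i) applies. By (iii), a tail as weak as
  $-(x^{2}\log x)^{-1}$ on the upper side of a step already destroys the
  estimate. We shall also see in Remark \ref{rem:const} that the
  exponential dependence on $M$ is necessary, and that the constant $1$
  in the condition $\theta<1$ cannot be increased. We do not try to
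  optimize the exponents $C$.
\end{remark}

Section \ref{sec:kernel} contains the spectral formula and the first
part of Theorem \ref{the:crit}. The converse is proved in Section
\ref{sec:critical}, with no separation between low and high frequencies
and no expansion at the thresholds. The main point is that bounded
scattering states are automatically H\"older continuous in the energy,
at the scale of the distance from the thresholds. This is enough for a
van der Corput estimate. The device of switching between the variables
$k$ and $\rho$ to keep the phase convex or concave is taken from
\cite{DS}. Theorems \ref{the:suff} and \ref{the:opt} are proved in
Sections \ref{sec:bounds} and \ref{sec:counter}.

\section{Resolvent kernel and scattering states}\label{sec:kernel}

The operator $H$ is defined by its quadratic form on $H^{1}(\R)$, and
its essential spectrum is $[0,\infty)$. We refer to \cite{Te},
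\cite{Wei} for the standard facts of Sturm--Liouville theory used below.
We write $[u,v]=uv'-u'v$, and $k$ is always positive and different from
$\delta$.

\subsection{The spectral formula}

The Jost solutions of $Hf=k^{2}f$ are $f_{+}=e^{i\rho x}m_{+}$ and
$f_{-}=e^{-ikx}m_{-}$, where $m_{\pm}\to1$ as $x\to\pm\infty$. As in
\cite{DT}, for $x\ge0$ the function $m=m_{+}$ solves
\begin{equation}\label{eq:volt}
  m(x)=1+\int_{x}^{\infty}D(\zeta,y-x)V(y)m(y)\,dy,\qquad
  D(\zeta,s)=\frac{e^{2i\zeta s}-1}{2i\zeta},
\end{equation}
with $\zeta=\rho$. The function $m_{-}(k,-x)$ solves the same equation
with $\zeta=k$ and $V(-y)$ in place of $V(y)$. Since
$|D|\le\min(s,1/|\zeta|)$, iteration gives
\begin{equation}\label{eq:mbound}
  |m(x)-1|\le
  \exp\Bigl(\int_{x}^{\infty}\min(y,|\zeta|^{-1})|V(y)|\,dy\Bigr)-1,
  \qquad x\ge0.
\end{equation}
In particular $|m(x)|\le e^{M}$ and $|m(x)|\le e^{N/(|\zeta|x)}$. The
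Jost solutions depend continuously on $k$ and on $V\in L^{1}$, and
$f_{-}$ is continuous also at $k=\delta$.

We have $[f_{-},\bar f_{-}]=2ik$ and $[\bar f_{+},f_{+}]=2i\Re\rho$.
These identities show that $f_{+}$ is not a multiple of $f_{-}$, so that
$W=[f_{-},f_{+}]\ne0$. The scattering states are
\begin{equation}\label{eq:psi}
\begin{aligned}
  \psi_{-}&=T_{-}f_{+}=\bar f_{-}+R_{-}f_{-},&\qquad T_{-}&=2ik/W,\\
  \psi_{+}&=T_{+}f_{-}=\bar f_{+}+R_{+}f_{+},&\qquad T_{+}&=2i\rho/W
  \qquad(k>\delta).
\end{aligned}
\end{equation}
Computing $[\bar\psi_{\pm},\psi_{\pm}]$ at both ends we find
$k(1-|R_{-}|^{2})=\Re\rho\,|T_{-}|^{2}$ and
$\rho(1-|R_{+}|^{2})=k|T_{+}|^{2}$. Thus $|R_{\pm}|\le1$, and for
$k>\delta$
\begin{equation}\label{eq:T}
  |T_{+}|=\frac\rho k|T_{-}|\le1,\qquad |T_{-}|\le\Theta ,
\end{equation}
where the last bound follows by letting $x\to+\infty$ in $\psi_{-}$.

The kernel of $(H-k^{2}-i0)^{-1}$ is
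$-f_{-}(y)f_{+}(x)/W=\frac{i}{2k}f_{-}(y)\psi_{-}(x)$ for $y\le x$. By
Stone's formula, the spectrum of $H$ is purely absolutely continuous in
$\Sigma=(0,\infty)\setminus\{\delta^{2}\}$, we have
$P_{ac}=\one_{\Sigma}(H)$, and for bounded $\phi$ with compact support
in $\Sigma$
\begin{equation}\label{eq:stone}
  \phi(H)(x,y)=\frac1{2\pi}\int_{0}^{\infty}\phi(k^{2})\,\cE(k,x,y)\,dk,
  \qquad \cE=2\Re\bigl(f_{-}(y)\psi_{-}(x)\bigr).
\end{equation}
Inserting \eqref{eq:psi} and using
$\frac k\rho|T_{+}|^{2}=1-|R_{-}|^{2}$ for $k>\delta$, $|R_{-}|=1$ for
$k<\delta$, we obtain the second expression
\begin{equation}\label{eq:two}
  \cE\,dk=\psi_{-}(x)\overline{\psi_{-}(y)}\,dk
  +\one_{k>\delta}\,\psi_{+}(x)\overline{\psi_{+}(y)}\,d\rho .
\end{equation}
Note that $\cE$ is real and symmetric in $x,y$.

\subsection{Dispersion implies bounded scattering states}

We prove that $\Theta\le\sqrt{4\pi}\,\cD$. Formulas
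\eqref{eq:stone}, \eqref{eq:two} are the eigenfunction expansion of
$HP_{ac}$. In particular the map
$\mathcal{G}\chi=(2\pi)^{-1/2}\int\psi_{-}(k,\cdot)\chi(k)\,dk$ is a
contraction from $L^{2}(0,\infty)$ to $L^{2}(\R)$, and
$e^{-itH}P_{ac}\mathcal{G}=\mathcal{G}e^{-itk^{2}}$. Fix
$\chi\in C_{c}^{\infty}((0,\infty)\setminus\{\delta\})$ and set
\[
  w_{t}=\mathcal{G}(e^{itk^{2}}\chi),\qquad
  v_{t}(x)=(2\pi)^{-1/2}\int e^{ikx+itk^{2}}\chi(k)\,dk .
\]
By the usual asymptotics of the free evolution, as $t\to+\infty$ we have
$t^{-1/2}\|v_{t}\|_{L^{1}}\to\sqrt2\,\|\chi\|_{L^{1}}$, and
$\|v_{t}\|_{L^{2}(-n,\infty)}\to0$ for each $n$.

We claim that $\|w_{t}-v_{t}\|_{L^{2}}\to0$. For $x<0$,
\[
  \psi_{-}(k,x)=e^{ikx}+R_{-}e^{-ikx}
  +\int_{-\infty}^{x}\frac{\sin k(x-z)}{k}V(z)\psi_{-}(k,z)\,dz,
\]
and $\psi_{-}$ is bounded on $\mathrm{supp}\,\chi\times(-\infty,0]$. The
first term contributes $v_{t}$ to $w_{t}$. The second contributes a
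function with negative frequencies, of bounded norm and orthogonal to
$v_{t}$ in $L^{2}(\R)$. By Minkowski's inequality and Plancherel's
theorem, the contribution of the third has norm
$O(\int_{-\infty}^{-n}|V|)$ in $L^{2}(-\infty,-n)$, uniformly in $t$.
Letting $t\to\infty$ and then $n\to\infty$ we get
$(w_{t},v_{t})\to\|\chi\|_{L^{2}}^{2}$. Since
$\|w_{t}\|_{L^{2}}\le\|\chi\|_{L^{2}}=\|v_{t}\|_{L^{2}}$, the claim
follows.

Therefore $\mathcal{G}\chi=e^{-itH}P_{ac}w_{t}$ is the $L^{2}$ limit of
$e^{-itH}P_{ac}v_{t}$, whence
$\|\mathcal{G}\chi\|_{L^{\infty}}\le\sqrt2\,\cD\|\chi\|_{L^{1}}$. As
$\chi$ is arbitrary and $\psi_{-}$ is continuous,
$|\psi_{-}|\le\sqrt{4\pi}\,\cD$. The proof for $\psi_{+}$ is the same,
with $(\rho,-x)$ in place of $(k,x)$.

\section{Step potentials with critical decay}\label{sec:critical}

In this section we assume that $N$ and $\Theta$ are finite, and we
complete the proof of Theorem \ref{the:crit}. The letter $K$ denotes
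constants of the form $C(e^{N}\Theta)^{C}$, which may increase from line
to line. The energy is $E=k^{2}$.

Take a Whitney partition of $\Sigma$ into intervals $I$ with
\[
  2|I|\le\dist(I,\{0,\delta^{2}\})\le8|I| .
\]
Let $I^{*}$ be the closed concentric interval of double length, and let
\[
  a=-1/k,\qquad b=1/|\rho|\qquad\text{evaluated at the centre of }I .
\]
On $I^{*}$ the numbers $k|a|$ and $|\rho|b$ lie in $[1/2,2]$, and their
derivatives in $E$ are $O(1/|I|)$. Moreover
\begin{equation}\label{eq:sizeI}
  |I|\simeq\max(|a|,b)^{-2},\qquad\text{and}\qquad
  b\ge|a|\quad\text{if }I\subset(\delta^{2},\infty).
\end{equation}
We call a function $A(E)$ \emph{regular} on $I$ (or on $I^{*}$) if, for
all $E,\tilde E$ in that interval,
\[
  |A(E)|\le K,\qquad|A(E)-A(\tilde E)|\le K\epsilon,\qquad
  \epsilon:=\bigl(|E-\tilde E|/|I|\bigr)^{3/4}.
\]
Sums and products of regular functions are regular, and $\rho/k$ is
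regular if $k>\delta$. A tilde will denote quantities evaluated at the
energy $\tilde E$. All bounds are uniform in $I$ and $x$.

\subsection{Regularity outside $[a,b]$}

\begin{lemma}\label{lem:jost}
  For $x\le a$, the functions $m_{-}(k,x)$ and $|a|m_{-}'(k,x)$ are
  regular on $I^{*}$. If $k>\delta$, so are $m_{+}(k,x)$ and
  $b\,m_{+}'(k,x)$ for $x\ge b$.
\end{lemma}

\begin{proof}
  The two statements have the same proof, so consider $m_{+}$. By
  \eqref{eq:mbound} we have $|m_{+}|\le e^{2N}$ for $x\ge b$. For
  $0\le s\le y$ and $y\ge b$,
  \[
    |e^{2i\rho s}-e^{2i\tilde\rho s}|
    +b^{-1}|D(\rho,s)-D(\tilde\rho,s)|\le C\epsilon\,(y/b)^{3/4},
  \]
  while a dyadic decomposition gives
  $b\int_{b}^{\infty}(y/b)^{3/4}|V|\,dy\le CN$. Subtracting the
  equations \eqref{eq:volt} at the two energies and using Gronwall's
  inequality with $|D|\le2b$, we get $|m_{+}-\tilde m_{+}|\le K\epsilon$
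  for $x\ge b$. The bounds for the derivative now follow from
  $m_{+}'(x)=-\int_{x}^{\infty}e^{2i\rho(y-x)}Vm_{+}\,dy$.
\end{proof}

In particular $f_{-}(a)$ and $|a|f_{-}'(a)$ are regular on $I^{*}$, and
so are $f_{+}(b)$ and $bf_{+}'(b)$ if $k>\delta$.

\begin{lemma}\label{lem:RT}
  The coefficient $R_{-}$ is regular on $I^{*}$. If $k>\delta$, so are
  $R_{+}$ and $T_{\pm}$.
\end{lemma}

\begin{proof}
  These functions are bounded by $\Theta$. To estimate their increments
  we use Green's identity
  \begin{equation}\label{eq:green}
    [\psi_{\sigma},\tilde\psi_{\tau}]\Big|_{a}^{b}
    =(E-\tilde E)\int_{a}^{b}\psi_{\sigma}\tilde\psi_{\tau}\,dx,
    \qquad\sigma,\tau\in\{+,-\}.
  \end{equation}
  Let first $k>\delta$. By \eqref{eq:sizeI} the right hand side is
  $O(K\epsilon\rho)$. By Lemma \ref{lem:jost}, in a Wronskian of Jost
  solutions and their conjugates we may replace $\tilde f_{-}$ by
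  $f_{-}$ at $x=a$ with an error $O(K\epsilon k)$, and $\tilde f_{+}$ by
  $f_{+}$ at $x=b$ with an error $O(K\epsilon\rho)$. Using
  \eqref{eq:psi}, and $|T_{+}|\le\Theta\rho/k$ in the last two lines, we
  find
  \begin{align*}
    [\psi_{-},\tilde\psi_{-}]\big|_{a}^{b}
    &=2ik(\tilde R_{-}-R_{-})+O(K\epsilon k),\\
    [\psi_{+},\tilde\psi_{+}]\big|_{a}^{b}
    &=2i\rho(\tilde R_{+}-R_{+})+O(K\epsilon\rho),\\
    [\psi_{-},\tilde\psi_{+}]\big|_{a}^{b}
    &=2ik\tilde T_{+}-2i\rho T_{-}+O(K\epsilon\rho).
  \end{align*}
  The first two lines show that $R_{\pm}$ are regular. Since
  $k\tilde T_{+}/\rho=(k\tilde\rho/\tilde k\rho)\tilde T_{-}
  =\tilde T_{-}+O(K\epsilon)$, the third shows that $T_{-}$ is regular.
  Hence so is $T_{+}=(\rho/k)T_{-}$.

  Let now $k<\delta$, $\rho=i\mu$. By \eqref{eq:mbound},
  $|m_{+}-1|\le1/2$ for $x\ge x_{1}=(1+3N)/\mu$. Thus
  $|\psi_{-}(x)|\le3\Theta e^{-\mu(x-x_{1})}$ for $x\ge x_{1}$, and
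  $\int_{a}^{\infty}|\psi_{-}|^{2}\le K(|a|+b)$. We use
  \eqref{eq:green} for $\sigma=\tau=-$, with $+\infty$ as upper limit.
  The right hand side is $O(K\epsilon k)$ by \eqref{eq:sizeI}, and the
  left hand side is $2ik(\tilde R_{-}-R_{-})+O(K\epsilon k)$ as before.
\end{proof}

\subsection{Regularity inside $[a,b]$}

On $[a,b]$ the potential is not a small perturbation at the energies in
$I$, and the integral equation is of no use. We rely instead on Lemma
\ref{lem:poisson} of the Appendix, which needs no bound on the potential.

\begin{proposition}\label{pro:inner}
  If $k>\delta$, the functions $\psi_{\pm}(k,x)$ are regular on $I$ for
  $a\le x\le b$. If $k<\delta$, the function $\psi_{-}(k,x)$ is regular
  on $I$ for all $x\ge a$.
\end{proposition}

\begin{proof}
  Fix $E_{0}\in I$. Since $|\psi_{\pm}|\le\Theta$, it suffices to prove
  the H\"older bound between $E_{0}$ and the energies $E$ with
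  $|E-E_{0}|\le|I|/K$.

  Let $k>\delta$. For $\omega_{\pm}\in\mathbb{C}^{2}$ define
  \[
    B_{-}u=\omega_{-}\cdot(u(a),|a|u'(a)),\qquad
    B_{+}u=\omega_{+}\cdot(u(b),bu'(b)),
  \]
  and let $X(E)$ be the $2\times2$ matrix
  $(B_{\sigma}\psi_{\tau})_{\sigma,\tau}$. Its determinant is bilinear
  in $(\omega_{-},\omega_{+})$. The choice
  \[
    B_{-}u=\frac{[f_{-},u](a)}{2ik},\qquad
    B_{+}u=\frac{[u,f_{+}](b)}{2i\rho},
  \]
  made at the energy $E_{0}$, has $|\omega_{\pm}|\le K$, and by
  \eqref{eq:psi} it makes $X(E_{0})$ the identity matrix. Hence we can
  choose each of $\omega_{\pm}$ in $\{(1,0),(0,1)\}$ in such a way that
  $|\det X(E_{0})|\ge1/K$. We fix this choice, so that $B_{\pm}u=0$ are
  Dirichlet or Neumann conditions.

  By \eqref{eq:psi} and Lemmas \ref{lem:jost}, \ref{lem:RT}, the entries
  of $X$ are regular on $I^{*}$. So there is $\eta=|I|/K$ such that
  $|\det X|\ge1/K$ on $I_{0}=[E_{0}-2\eta,E_{0}+2\eta]\subset I^{*}$.
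  As $\psi_{-},\psi_{+}$ span the solutions, the operator $H$ on $[a,b]$
  with the conditions $B_{\pm}u=0$ has no spectrum in $I_{0}$. The
  solutions $P_{\pm}(E,x)$ with $B_{\sigma}P_{\tau}=1$ for $\sigma=\tau$
  and $B_{\sigma}P_{\tau}=0$ otherwise are
  \[
    (P_{-},P_{+})=(\psi_{-},\psi_{+})X^{-1},
  \]
  and they are bounded by $K$ on $I_{0}\times[a,b]$. Lemma
  \ref{lem:poisson} and its mirror image give
  $|\partial_{E}P_{\pm}|\le K/|I|$ for $|E-E_{0}|\le\eta/4$. The H\"older
  bound follows from $(\psi_{-},\psi_{+})=(P_{-},P_{+})X$.

  For $k<\delta$ we argue on $[a,\infty)$, with the scalar
  $X=B_{-}\psi_{-}$. Since $[f_{-},\psi_{-}]=2ik$, one of the two choices
  of $\omega_{-}$ gives $|X(E_{0})|\ge1/K$, and then $|X|\ge1/K$ on an
  interval $I_{0}$ as above. The operator $H$ on $[a,\infty)$ with the
  condition $B_{-}u=0$ has essential spectrum $[\delta^{2},\infty)$, and
  $\psi_{-}$ spans the $L^{2}$ solutions. Hence this operator has no
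  spectrum in $I_{0}$, and we conclude by applying Lemma
  \ref{lem:poisson} to $P_{-}=\psi_{-}/X$.
\end{proof}

\subsection{The dispersive estimate}

Since $P_{ac}=\sum_{I}\one_{I}(H)$ strongly, by \eqref{eq:stone} it
suffices to prove
\begin{equation}\label{eq:goal}
  \sum_{I}\Bigl|\int_{k^{2}\in I}e^{-itk^{2}}\cE(k,x,y)\,dk\Bigr|
  \le K|t|^{-1/2}.
\end{equation}
By conjugation and symmetry we may assume $t>0$ and $y\le x$. We claim
that on each $I$ the measure $\cE\,dk$ is a sum of at most $C$ terms of
the types
\begin{align}
  &A\,e^{i(\xi k+\zeta\rho)}\,dk,&&
  \text{where $\zeta=0$, or else $k>\delta$ and $\xi\zeta\ge0$,}
  \label{eq:typeA}\\
  &A\,e^{i\zeta\rho}\,d\rho,&&\text{where $k>\delta$.}
  \label{eq:typeB}
\end{align}
Here $A$ is regular on $I$, and $\xi,\zeta$ belong to the set
$\{0,\pm x,\pm y,\pm x\pm y\}$, which does not depend on $I$.

\subsubsection{First case: $y\le a$}
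We use \eqref{eq:stone}. We have $f_{-}(y)=e^{ik|y|}m_{-}(y)$, with
$m_{-}(y)$ regular. If $x\le a$, then
$\psi_{-}(x)=e^{ikx}\bar m_{-}(x)+R_{-}e^{-ikx}m_{-}(x)$. If $x\ge b$
and $k>\delta$, then $\psi_{-}(x)=e^{i\rho x}T_{-}m_{+}(x)$. Otherwise
$\psi_{-}(x)$ is regular by Proposition \ref{pro:inner}. In each case
$f_{-}(y)\psi_{-}(x)$ and its conjugate give terms of type
\eqref{eq:typeA}.

\subsubsection{Second case: $a<y\le x$}
We use \eqref{eq:two}. If $k<\delta$, then $\cE$ itself is regular. If
$k>\delta$ and $z>a$, then $\psi_{\pm}(z)$ is regular for $z\le b$, and
by \eqref{eq:psi} it is a combination of $e^{\pm i\rho z}$ with regular
coefficients for $z\ge b$. Since $dk=(\rho/k)\,d\rho$, all terms are of
type \eqref{eq:typeB}. This proves the claim.

\medskip
It remains to sum over $I$ the terms of a given type and with given
$\xi,\zeta$. The phase is $\phi=-tk^{2}+\xi k+\zeta\rho$, where $\xi=0$
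for \eqref{eq:typeB}. Note that $\rho$ is a concave function of
$k>\delta$, and that $k$ is a convex function of $\rho>0$. For
\eqref{eq:typeA} with $\zeta\ge0$ we integrate in $k$, and we have
$\partial_{k}^{2}\phi\le-2t$. In the remaining cases $\xi\le0$; we
integrate in $\rho$, absorbing the factor $\rho/k$ into $A$ if needed,
and we have $\partial_{\rho}^{2}\phi\le-2t$.

In the variable $k$ the intervals $I$ become disjoint intervals of length
comparable to their distance from $\{0,\delta\}$. In the variable $\rho$
their length is comparable to their distance from $0$. In both cases at
most $C$ of them have length in a given range $[2^{j},2^{j+1})$. The
changes of variable have derivative comparable to a constant on each $I$,
so they preserve the H\"older bounds. Lemma \ref{lem:vdc} now gives
\eqref{eq:goal}, and Theorem \ref{the:crit} is proved.

\section{Bounds for the scattering states}\label{sec:bounds}

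By Theorem \ref{the:crit}, in order to prove Theorem \ref{the:suff} we
only have to bound $\Theta$. For $k>\delta$, let $\varphi$ be the
solution of $H\varphi=k^{2}\varphi$ with $\varphi(0)=0$,
$\varphi'(0)=1$. Then $\rho\varphi(x)=\Im(\overline{f_{+}(0)}f_{+}(x))$,
so that
\begin{equation}\label{eq:phi}
  \rho|\varphi(x)|\le|f_{+}(0)|\,|f_{+}(x)|.
\end{equation}

\subsection{Potentials with a first moment}

By \eqref{eq:mbound}, $|f_{\pm}|\le e^{M}$ for $\pm x\ge0$. Thus
\eqref{eq:psi} and \eqref{eq:T} give
\[
  \Theta\le e^{M}\max\bigl(2,\sup_{k}|T_{-}|\bigr),\qquad
  |T_{-}|=\frac{|\psi_{-}(0)|}{|f_{+}(0)|}\le\frac{2e^{M}}{|f_{+}(0)|}.
\]
If $\delta=0$, then $|T_{-}|\le1$ and $\Theta\le2e^{M}$. If $\delta>0$
and $\theta<1$, the stated bound follows from
\begin{equation}\label{eq:lower}
  |f_{+}(0)|\ge\tfrac12(1-\theta)^{3/2}e^{-M},
\end{equation}
which we now prove.

For $k>\delta$, let $x_{0}=\sqrt{1-\theta}/\rho$, and let $\varphi_{0}$
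solve $\varphi_{0}''=-(V^{-}+\rho^{2})\varphi_{0}$ with the same initial
data as $\varphi$. As long as $\varphi_{0}$ is positive it is concave, so
$\varphi_{0}\le x$. Hence on $[0,x_{0}]$
\[
  \varphi_{0}'\ge1-\int_{0}^{x_{0}}y\,(V^{-}+\rho^{2})\,dy
  \ge\frac{1-\theta}2 .
\]
By Sturm comparison
$\varphi(x_{0})\ge\varphi_{0}(x_{0})\ge(1-\theta)x_{0}/2$, and
\eqref{eq:phi} gives \eqref{eq:lower}.

For $k<\delta$, the kernel in \eqref{eq:volt} satisfies $0\le D\le y$.
Let $f_{0}=e^{i\rho x}m_{0}$ be the Jost solution for the potential
$-V^{-}$. The right hand side of its equation \eqref{eq:volt} is a
contraction in the supremum norm and maps $\{0\le m\le1\}$ into
$\{1-\theta\le m\le1\}$. So $m_{0}\ge1-\theta$ for $x\ge0$. Moreover
$f_{+}/f_{0}\to1$ at $+\infty$, and
\[
  (f_{+}/f_{0})'(x)=-f_{0}(x)^{-2}\int_{x}^{\infty}(V+V^{-})f_{0}f_{+}\,dy .
\]
It follows that $f_{+}\ge f_{0}$ on $[0,\infty)$, so that
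$f_{+}(0)\ge1-\theta$. This proves \eqref{eq:lower}.

Finally, let $\delta>0$ and let $V$ be any potential with
$(1+|x|)V\in L^{1}$. Choose $x_{1}\ge0$ with
$\int_{x_{1}}^{\infty}x|V|\le1/2$. A translation, which does not change
$\cD$, turns $H$ into an operator of the form \eqref{eq:main} with the
perturbation $V(x+x_{1})+\delta^{2}\one_{(-x_{1},0)}$. This has a finite
first moment and $\theta\le1/2$, and part (i) is proved.

\subsection{Nonnegative potentials}

We use the maximum principle in the following form. Suppose that
$H-k^{2}$ has a positive supersolution on a compact interval. If
$Hu=k^{2}u$, and $w$ is a supersolution with $|u|\le w$ at the endpoints,
then $|u|\le w$ on the whole interval. (For complex $u$, consider
$\Re(e^{i\alpha}u)$.) Since $V\ge0$, the nonnegative supersolutions for
$V=0$ are supersolutions for $H-k^{2}$.

Let $a=-1/k$. By \eqref{eq:mbound}, $|f_{-}|\le e^{N}$ and
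$|\psi_{-}|\le2e^{N}$ for $x\le a$. If $k<\delta$, the function equal to
$\cos kx$ on $[a,0]$ and to $1$ on $[0,\infty)$ is a supersolution with
values in $[1/2,1]$. As $\psi_{-}\to0$ at $+\infty$, we get
$|\psi_{-}|\le4e^{N}$ on $\R$.

If $k>\delta$, let $b=1/\rho$, so that $|f_{+}|\le e^{N}$ for $x\ge b$.
Let $c,s$ be the solutions for $V=0$ which equal $\cos kx$ and
$\sin k(x-a)$ for $x\le0$. For $x\ge0$ they are
\[
  c=\cos\rho x,\qquad
  s=\sin1\,\cos\rho x+(k/\rho)\cos1\,\sin\rho x .
\]
On $[a,b]$ we have $1/2\le c\le1$ and $s\ge0$, and $s(b)\ge k/(3\rho)$.
By \eqref{eq:T}, $|\psi_{-}(b)|\le e^{N}k/\rho$. Comparison with
$w=e^{N}(4c+3s)$ gives $|\psi_{-}(0)|\le7e^{N}$. Next,
$\rho\varphi(b)\ge\sin1$ by Sturm comparison, so that
$|f_{+}(0)|\ge e^{-N}\sin1$ by \eqref{eq:phi}. Hence
$|T_{-}|\le9e^{2N}$, and $|\psi_{\pm}|\le9e^{3N}$ outside $(a,b)$.
Comparison with a multiple of $c$ yields $\Theta\le18e^{3N}$. This proves
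part (ii).

\section{Counterexamples}\label{sec:counter}

We prove Theorem \ref{the:opt}. For parts (i)--(iii) it is enough, by
Theorem \ref{the:crit}, to show that $\Theta=\infty$. Since
$\psi_{\pm}(k,x)$ depends continuously on $V\in L^{1}$, the function
$V\mapsto\Theta$ is lower semicontinuous. Baire's theorem then gives the
following principle.
\begin{itemize}
  \item[(B)] Let a complete metric space $X$ be mapped continuously into
  the real $L^{1}$ potentials. If $\Theta$ is unbounded on every ball of
  $X$, then $\Theta=\infty$ at some point of $X$.
\end{itemize}

\subsection{Attractive tails above the step}\label{sub:attr}

We begin with (iii). Suppose that $\Theta<\infty$, and let
$k_{n}\uparrow\delta$. Along a subsequence $R_{-}(k_{n})\to R$, and the
Cauchy data of $\psi_{-}(k_{n})$ at $0$ converge to those of
$\bar f_{-}+Rf_{-}$ at $k=\delta$, which are not zero. The limit of
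$\psi_{-}(k_{n})$ is therefore a nontrivial bounded solution of
\begin{equation}\label{eq:thr}
  u''=Vu\qquad\text{on }[0,\infty).
\end{equation}
Taking a real or imaginary part we may assume that $u$ is real.

If \eqref{eq:thr} is nonoscillatory, then up to a sign $u$ is positive
and concave for large $x$, hence nondecreasing. So there is $c>0$ with
$u'(x)\ge c\int_{x}^{\infty}|V|$ for large $x$. As $\int_{0}^{\infty}
x|V|=\infty$, this contradicts the boundedness of $u$.

If \eqref{eq:thr} is oscillatory, the Dirichlet and the Neumann operator
$-d^{2}/dx^{2}+V$ on $[0,\infty)$ both have negative eigenvalues
$\lambda_{n}\uparrow0$. For $k_{n}^{2}=\delta^{2}+\lambda_{n}$, the
function $\psi_{-}(k_{n})$ satisfies the corresponding condition at $0$.
In the limit we obtain two independent bounded solutions of
\eqref{eq:thr}. But a bounded solution has $u''\in L^{1}$, and hence
$u'\to0$ at $+\infty$. The Wronskian of the two solutions then vanishes,
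a contradiction.

\subsection{Resonant tails}

To prove (i) we need the limit of $\psi_{-}$ at a resonance.

\begin{lemma}\label{lem:res}
  Let $V$ have compact support. Suppose that $Hu=0$, where $u=1$ near
  $-\infty$ and $u=\gamma e^{-\delta x}$ near $+\infty$, with
  $\gamma>0$. Then $\Theta\ge2\sup|u|/(1+\gamma^{2})$.
\end{lemma}

\begin{proof}
  Let $V$ be supported in $(-L,L)$. Set $\gamma_{0}=\gamma$ if
  $\delta=0$ and $\gamma_{0}=0$ otherwise. As $k\to0$ we have
  $f_{+}\to u/\gamma$ locally uniformly, and
  $[u,f_{+}]'=-k^{2}uf_{+}$. Therefore
  \[
    f_{+}'(-L)=[u,f_{+}](-L)=(i\rho+\delta)u(L)f_{+}(L)+O(k^{2})
    =i\gamma_{0}k+o(k).
  \]
  Thus $W=e^{ikL}(f_{+}'+ikf_{+})(-L)=ik(\gamma_{0}+1/\gamma)+o(k)$, and
  $\psi_{-}\to2u/(1+\gamma\gamma_{0})$.
\end{proof}

If $\delta>0$ and $\int_{0}^{\infty}xU=\infty$, part (iii) applies to
$V=-U\one_{(1,\infty)}$. Otherwise, after a reflection if $\delta=0$, we
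have $\int_{1}^{\infty}sU(-s)\,ds=\infty$. On each interval
$[2^{j},2^{j+1})$, $j\ge0$, multiply $U(-s)$ by the largest constant in
$(0,1]$ that makes its first moment there at most $1/24$. The resulting
function $U_{1}(s)\le U(-s)$ satisfies
\[
  \int_{1}^{\infty}sU_{1}\,ds=\infty,\qquad
  \int_{s}^{\infty}U_{1}\le\frac1{8s}\quad(s\ge1).
\]
Let $X$ be the set of real functions $Y$ on $[1,\infty)$ with
$|Y|\le U_{1}$. It is complete in the metric
$d(Y,\tilde Y)=\int s^{1/2}|Y-\tilde Y|\,ds$, and its compactly supported
elements are dense.

For compactly supported $Y\in X$, let $v$ solve $v''=Yv$ with $v=1$ for
large $s$. The function $q=v'/v$ satisfies
$q(s)=\int_{s}^{\infty}(q^{2}-Y)$. Since
$\frac1{16}+\frac18<\frac14$, a continuity argument gives
\begin{equation}\label{eq:q}
  v>0,\qquad|q(s)|\le\frac1{4s}\qquad(s\ge1).
\end{equation}
Let $\beta(Y)=q(1)$. From $[\tilde v,v]'=(Y-\tilde Y)v\tilde v$ and
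$v(s)\le s^{1/4}v(1)$ we get
$|\beta(Y)-\beta(\tilde Y)|\le d(Y,\tilde Y)$. So $\beta$ extends
continuously to $X$. For $Y\in X$ put $p(x)=\beta(Y)x-\delta(1+x)$ and
\[
  V(x)=Y(-x)\ \ (x<-1),\qquad
  V=p'+p^{2}\ \ (-1\le x\le0),\qquad
  V=0\ \ (x>0).
\]
The map $Y\mapsto V\in L^{1}$ is continuous. If $Y$ has compact support,
Lemma \ref{lem:res} applies, with $u(x)=v(-x)$ for $x\le-1$, $u'/u=p$ on
$[-1,0]$, and $\gamma=u(0)\le e^{1/8}v(1)$.

We check the hypothesis of (B). Given $Y_{0}\in X$ and
$1<n<s_{1}\le s_{2}$, let
\[
  Y=Y_{0}\one_{[1,n)}-U_{1}\one_{[n,s_{1})}+U_{1}\one_{[s_{1},s_{2})}.
\]
For large $n$ this is close to $Y_{0}$, uniformly in $s_{1},s_{2}$. Fix
$n$ and $s_{1}$. If $s_{2}=s_{1}$, then $v(n)\le1$ by concavity. On the
other hand, by \eqref{eq:q} and convexity,
\[
  (s_{1}/n)^{1/4}v(n)\ge v(s_{1})\ge
  1+\int_{s_{1}}^{s_{2}}(s-s_{1})U_{1}\,ds\to\infty
  \qquad\text{as }s_{2}\to\infty .
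\]
So we can choose $s_{2}$ with $v(n)=1$, and then
$\gamma\le e^{1/8}n^{1/4}$. On $[n,s_{1}]$ we have
$q(s)\ge-\frac1{4s_{1}}+\int_{s}^{s_{1}}U_{1}$, whence
\[
  \log v(s_{1})\ge-\frac14+\int_{n}^{s_{1}}(s-n)U_{1}\,ds .
\]
This tends to infinity with $s_{1}$, and by Lemma \ref{lem:res} so does
$\Theta$. Part (i) follows from (B).

\subsection{Repulsive barriers}

We prove (ii). Suppose first that $r\int_{r}^{\infty}U$ is unbounded.
Then the sequence $a_{j}=2^{j}\int_{2^{j}}^{2^{j+1}}U$, $j\ge0$, is
unbounded. Cut $[2^{j},2^{j+1}]$ into about $\sqrt{a_{j}}$ equal parts
and keep the one on which $\int U$ is largest. We obtain a sequence of
intervals $[L,L']$ with
\[
  L\to\infty,\qquad\frac{L'-L}{L}\to0,\qquad L\int_{L}^{L'}U\to\infty .
\]
Let $X=\{0\le V\le U\one_{(0,\infty)}\}$ with the $L^{1}$ metric. Its
nonzero compactly supported elements $V_{1}$ are dense, and
$V=V_{1}+U\one_{[L,L']}$ tends to $V_{1}$. By (B) it suffices to show
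that $\Theta\to\infty$ for these $V$.

Let $\lambda>0$ be the first Neumann eigenvalue of $-d^{2}/dx^{2}+V$ on
$[0,L']$, and $u>0$ the eigenfunction with $\max u=1$. A test function
supported in $[L/2,L]$ gives $\lambda\le CL^{-2}$, so that
\[
  \int_{0}^{L'}(u'^{2}+Vu^{2})\,dx\le C/L .
\]
Hence both the oscillation and the minimum of $u$ on $[L,L']$ tend to
zero, and $u(L')\to0$. The same argument on a fixed interval containing
$0$ and the support of $V_{1}$ gives $u(0)\to0$. Extend $u$ to $\R$ as a
solution of $Hu=(\delta^{2}+\lambda)u$. Then $u=u(0)\cos kx$ for $x<0$
and $u=u(L')\cos\rho(x-L')$ for $x>L'$, that is,
\[
  2u=u(0)\psi_{-}+u(L')e^{i\rho L'}\psi_{+}.
\]
Thus $2\le\Theta\,(u(0)+u(L'))$, and $\Theta\to\infty$.

Suppose now that $r\int_{-\infty}^{-r}U$ is unbounded. If $\delta=0$ we
reflect. If $\delta>0$ we use the mirror images of the above potentials,
and we take for $u$ the ground state of $H$ on $[-L',\infty)$ with the
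Neumann condition, again with $\max u=1$. It exists because the bottom of
the spectrum is at most $CL^{-2}<\delta^{2}/2$ for large $L$, and
$\int u^{2}\le L'+C/\delta$. As before $u(-L')\to0$, and now
$2|u|=u(-L')|\psi_{-}|$. So again $\Theta\to\infty$.

\subsection{Bounded scattering states without dispersion}

We prove (iv), so let $\delta=0$. Fix a nonzero
$0\le\chi\in C_{c}^{\infty}(1,2)$ and set, for large $L$,
\[
  p_{L}(x)=\frac{d}{dx}\Bigl(L^{-1/2}\chi(x/L)\frac{\sin x^{2}}{2x}\Bigr)
  =L^{-1/2}\chi(x/L)\cos x^{2}+O(L^{-5/2})\one_{[L,2L]} .
\]
Let $L_{n}=2^{n}$ for $n\ge n_{0}$, with $n_{0}$ large, and
\[
  q(x)=\sum_{n}\lambda_{n}\,p_{L_{n}}(\lambda_{n}x),\qquad V=q'+q^{2}.
\]
The numbers $\lambda_{n}>0$ are chosen inductively, so small that
$V\in L^{1}$ and $3\lambda_{n+1}L_{n+1}\le\lambda_{n}L_{n}$, and subject
to one more condition stated below. The terms of the sum, which we call
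blocks, have disjoint supports.

A solution of $Hu=k^{2}u$ can be written as
$u=\alpha e^{ikx}+\beta e^{-ikx}$ with
$u'-qu=ik(\alpha e^{ikx}-\beta e^{-ikx})$, and then
\[
  \binom\alpha\beta'=\mathcal{P}\binom\alpha\beta,\qquad
  \mathcal{P}=\begin{pmatrix}0&qe^{-2ikx}\\qe^{2ikx}&0\end{pmatrix}.
\]
Consider a single block, rescaled so that $q=p_{L}$. By van der Corput's
lemma, for every interval $J\subset[L,2L]$,
\begin{equation}\label{eq:intP}
  \Bigl|\int_{J}\mathcal{P}\Bigr|\le
  CL^{-1/2}(1+\dist(J,k))^{-1}+CL^{-3/2}.
\end{equation}
If $J$ lies on one side of $k$, let $\mathcal{Q}$ be the primitive of
$\mathcal{P}$ that vanishes at the endpoint of $J$ farther from $k$. Then
$|\mathcal{Q}|\le CL^{-1/2}$ and
$\int_{J}|\mathcal{Q}||\mathcal{P}|\le CL^{-1}\log L$. A fundamental
matrix $\Phi$ satisfies
$((1-\mathcal{Q})\Phi)'=-\mathcal{Q}\mathcal{P}\Phi$, a transformation
going back to Harris and Lutz \cite{HL}. Using Gronwall's inequality, and
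splitting $J$ at $k$ if necessary, we see that the transfer matrix across
any $J\subset[L,2L]$ is
\begin{equation}\label{eq:transfer}
  1+\int_{J}\mathcal{P}+O(L^{-1}\log L)=1+O(L^{-1/2}),
\end{equation}
uniformly in $k$. As $\sum L_{n}^{-1/2}<\infty$, all transfer matrices of
the full system are uniformly bounded. For $\psi_{\pm}$ we have
$|\alpha|,|\beta|\le1$ on $x<0$, and therefore $\Theta<\infty$.

Now let $L=L_{n}$ and $k=\lambda_{n}\kappa$ with $L\le\kappa\le2L$. Since
each block has mean zero, the transfer matrix across the blocks before
the $n$-th is the identity at $k=0$. Our last condition on $\lambda_{n}$
is that this matrix be $1+O(L^{-1})$ for $k\le2\lambda_{n}L$. By
\eqref{eq:intP} and \eqref{eq:transfer}, the blocks after the $n$-th
contribute $1+O(L^{-1}\log L)$. For $\psi_{-}$ we have
$(\alpha,\beta)=(1,R_{-})$ on $x<0$, and $\beta\to0$ at $+\infty$. Hence,
by \eqref{eq:transfer} and stationary phase,
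\[
  R_{-}=-\int p_{L}e^{2i\kappa x}dx+O\Bigl(\frac{\log L}{L}\Bigr)
  =-\frac{\sqrt\pi}{2\sqrt L}\,\chi(\kappa/L)\,e^{i(\kappa^{2}-\pi/4)}
  +O\Bigl(\frac{\log L}{L}\Bigr).
\]
Since $\cE(k,0,0)=2+R_{-}+\bar R_{-}$, for $t=\lambda_{n}^{-2}$ and
$\sigma=\lambda_{n}L$ we obtain
\begin{equation}\label{eq:big}
  t^{1/2}\Bigl|\int e^{-itk^{2}}\chi(k/\sigma)\,\cE(k,0,0)\,dk\Bigr|
  =c\,L^{1/2}+O(\log L),\qquad c>0.
\end{equation}
On the other hand $\chi(k/\sigma)=\int h(s)e^{-isk^{2}/\sigma^{2}}ds$ for
a fixed Schwartz function $h$. By \eqref{eq:stone}, the left hand side of
\eqref{eq:big} is at most
\[
  2\pi\cD\,t^{1/2}\int|h(s)|\,|t+s/\sigma^{2}|^{-1/2}ds\le C\cD .
\]
Letting $n\to\infty$ we get $\cD=\infty$. The proof of Theorem
\ref{the:opt} is complete.

\begin{remark}\label{rem:const}
  The form of the constants in Theorem \ref{the:suff}\,(i) is dictated
  by the following examples.

  Let $\delta=0$, $L\ge2$ and $u=1+L\chi(x/L)/\xx$, where now
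  $0\le\chi\in C_{c}^{\infty}(-1,1)$ equals $1$ on $[-1/2,1/2]$. Then
  $V=u''/u$ satisfies $|V|\le C\xx^{-2}\one_{[-L,L]}$, so that
  $M\le C\log L$. Lemma \ref{lem:res} gives $\Theta\ge L$. Hence the
  best bound for $\cD$ in terms of $M$ grows exponentially.

  Let $\delta>0$, and let $v$ be smooth and concave, with $v=x$ on
  $[0,1]$ and $v$ constant on $[1+\varepsilon,\infty)$. Take
  $V(x)=L^{-2}(v''/v)(x/L)$ for $x>0$ and $V=0$ for $x<0$. Then
  $M=\theta\le1+\varepsilon$ for all $L$. As $k\to\delta$ we have
  $\psi_{-}\to2i\delta Lv(x/L)$ on $x\ge0$, so that $\Theta\ge2\delta L$.
  Thus, in contrast with the case $\delta=0$, the constant $\cD$ is not
  bounded on the set $\{M\le1+\varepsilon\}$.
\end{remark}

\appendix
\section{Two auxiliary lemmas}

The first lemma is a version of van der Corput's lemma for H\"older
amplitudes.

\begin{lemma}\label{lem:vdc}
  Let $\phi$ be real and $C^{2}$ on an open interval, with
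  $|\phi''|\ge\lambda>0$. Let $\{J\}$ be a family of disjoint bounded
  subintervals, at most $n$ of which have length in any given range
  $[2^{j},2^{j+1})$. Suppose that on each $J$ we have $|A|\le1$ and
  $|A(s)-A(s')|\le(|s-s'|/|J|)^{3/4}$. Then
  \[
    \sum_{J}\Bigl|\int_{J}e^{i\phi}A\,ds\Bigr|\le Cn\lambda^{-1/2}.
  \]
\end{lemma}

\begin{proof}
  There is a point $s_{0}$ with $|\phi'(s)|\ge\lambda|s-s_{0}|$: take the
  zero of $\phi'$ or, if there is none, the endpoint towards which
  $|\phi'|$ decreases. Cut each $J$ into the pieces
  $J'=J\cap\{2^{i}\le\pm(s-s_{0})<2^{i+1}\}$, and assign to $J'$ the
  number $\ell=\min(|J|,2^{i})$. An interval meets, in a set of positive
  length, at most two of any family of disjoint intervals at least as
  long as itself. So at most $2n+4$ nontrivial pieces have $\ell$ in a
  given range $[2^{j},2^{j+1})$.

  We have $|J'|\le\ell$, so the integral over $J'$ is at most $\ell$.
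  Suppose that $\tau=1/(\lambda\ell)\le\ell$. Extend $A$ from $J'$ by
  constants, and let $A_{\tau}$ be its average over intervals of length
  $\tau$. Then $|A-A_{\tau}|+\tau|A_{\tau}'|\le C(\tau/\ell)^{3/4}$. On
  $J'$ the function $\phi'$ is monotone and $|\phi'|\ge1/\tau$. The
  classical van der Corput lemma \cite[Ch.~VIII]{St}, applied to
  $A_{\tau}$, gives
  \[
    \Bigl|\int_{J'}e^{i\phi}A\Bigr|\le
    C\ell(\tau/\ell)^{3/4}+C\tau\Bigl(1+\int_{J'}|A_{\tau}'|\Bigr)
    \le C\ell(\lambda\ell^{2})^{-3/4}.
  \]
  The sum of $\ell\min(1,(\lambda\ell^{2})^{-3/4})$ over dyadic $\ell$ is
  at most $C\lambda^{-1/2}$.
\end{proof}

The second lemma is a Bernstein type inequality in a spectral gap. Its
constant does not depend on the potential or on the interval.

\begin{lemma}\label{lem:poisson}
  Let $J=[a,b]$ or $J=[a,\infty)$, and let $Q\in L^{1}(J)+L^{\infty}(J)$
  be real. Let $H_{J}=-d^{2}/dx^{2}+Q$, with a Dirichlet or Neumann
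  condition at each finite endpoint. Write the condition at $a$ as
  $Bu=0$, where $Bu=u(a)$ or $Bu=u'(a)$. For $z\notin\sigma(H_{J})$, let
  $P(z,\cdot)$ be the solution of $-P''+QP=zP$ with $BP=1$ which
  satisfies the condition at $b$, or is in $L^{2}$ if $J$ is unbounded.
  If $\sigma(H_{J})$ does not meet $[E_{0}-2\eta,E_{0}+2\eta]$, then for
  all $x\in J$
  \[
    \sup_{|E-E_{0}|\le\eta/4}|\partial_{E}P(E,x)|
    \le\frac C\eta\sup_{|E-E_{0}|\le\eta}|P(E,x)|.
  \]
\end{lemma}

\begin{proof}
  The function $P(\cdot,x)$ is analytic off the spectrum. Let $S$ be the
  supremum on the right. By Cauchy's inequality it suffices to prove that
  $|P(z,x)|\le CS$ for $|z-E_{0}|\le\eta/2$, and by continuity we may
  take $x$ in the interior of $J$.

  Let $u(z,\cdot)$ be the solution with $Bu=0$ and with data $(0,1)$ or
  $(1,0)$ at $a$. The function $u(\cdot,x)$ is entire of order at most
  $1/2$. Its zeros are the eigenvalues of a selfadjoint problem on
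  $[a,x]$, hence real. By Hadamard's factorization we have the classical
  inequality
  \begin{equation}\label{eq:had}
    |u(E+is,x)|\ge|u(E,x)|,\qquad E,s\in\R .
  \end{equation}
  Since $[u,P]=\pm1$, the diagonal value of the Green function of
  $H_{J}$ is
  \[
    g(z)=\pm u(z,x)P(z,x)=\int\frac{d\nu(\lambda)}{\lambda-z},
  \]
  where $\nu\ne0$ is a positive measure supported in $\sigma(H_{J})$.

  Let $|E-E_{0}|\le\eta$. The integral representation gives
  \[
    |g(E+is)-g(E)|\le|s|\,g'(E),\qquad
    \tfrac49\,g'(E_{0})\le g'(E)\le4g'(E_{0}).
  \]
  If $E_{1}$ minimizes $|g|$ on $[E_{0}-\eta,E_{0}+\eta]$, it follows
  that $|g(E)|\ge\frac49g'(E_{0})|E-E_{1}|$. Together with
  \eqref{eq:had} this yields, for $E\ne E_{1}$ and $|s|\le\eta$,
  \[
    |P(E+is,x)|\le|P(E,x)|\frac{|g(E+is)|}{|g(E)|}
    \le S\Bigl(1+\frac{9\eta}{|E-E_{1}|}\Bigr).
  \]
  The logarithm of the last factor has mean at most $C$ on every disc of
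  radius $\eta/2$. Since $\log|P(\cdot,x)|$ is subharmonic, the mean value
  inequality on the disc of radius $\eta/2$ centred at $z$ gives
  $|P(z,x)|\le CS$.
\end{proof}

\end{document}
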